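\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.0cm,right=2.0cm,top=2.5cm,bottom=3.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}^\omega}
\newcommand{\BR}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QFAC}{\mathsf{QF}\mbox{-}\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}

\begin{document}

\title{Proof mining and probability in the full type structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

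\begin{abstract}
We give a short, self-contained proof of the logical metatheorem of Neri and Pischke, by which classical proofs about probability contents, possibly using dependent choice, yield computable bounds that do not depend on the probability space. The known proof verifies the extracted terms in a model of strongly majorizable functionals, and has to move axioms and conclusions between that model and the set-theoretic one. We stay in the set-theoretic model, where bar recursion is well defined on majorizable arguments and where the extensionality rule only produces true universal statements. The second model, its bounded choice principle and both transfer arguments are then no longer needed. Neither are the restrictions to admissible types.
\end{abstract}

\maketitle

\section{Introduction}

A proof that some number exists often determines a bound on that number, even if the proof is not constructive. Proof mining is the part of proof theory that recovers such bounds, and its logical metatheorems say in advance when this is possible and on which data the bounds will depend.\footnote{The standard reference for the subject is \cite{Koh2008}. Metatheorems for abstract spaces begin with \cite{Koh2005,GeK2008}.} Neri and Pischke \cite{NP2025} obtained such a metatheorem for probability theory. They represent the sample space and the events by two abstract types, and extract bounds that are independent of the space, the events and the probability content. This explains, for example, the uniformity of the quantitative Egorov theorem of Avigad, Dean and Rute \cite{ADR2012}. The aim of this paper is to prove their metatheorem with less machinery.

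\medskip

The proof in \cite{NP2025} follows the pattern of \cite{Koh2005,GeK2008,GuK2016}. A negative translation and G\"odel's functional interpretation \cite{Goe1958} turn the given derivation into one in an auxiliary theory with Spector's bar recursion \cite{Spe1962}. The full set-theoretic type structure $\cS$ is not a model of that theory. One therefore builds a second structure $\cM$, Bezem's strongly majorizable functionals \cite{Bez1985} extended to the new types, and shows that it is a model. The axioms of type $\Delta$ are carried from $\cS$ to $\cM$, where a bounded choice principle is needed to Skolemize them. At the end, the result is carried back from $\cM$ to $\cS$. As the two structures have different function spaces, both passages are confined to so-called admissible types.

\medskip

Our proof never leaves $\cS$. It rests on two observations. The first is that Spector's recursion equation can be solved in $\cS$ for all majorizable arguments at once, by assigning a default value elsewhere, and that no other instance of the equation is needed. The second concerns extensionality. The majorizable objects of $\cS$ do not form an extensional structure, which is the obstacle to using them as a model of the auxiliary theory. But we can do without that theory. The extensionality rule is then applied only inside the given derivation, where each of its conclusions is a true universal statement and can be taken as an axiom. The same goes for the rule for countable unions in \cite{NP2025}.

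What remains is one lemma on majorizing terms and one induction on derivations. We give both in full, including the treatment of dependent choice and the majorization of bar recursion, for which \cite{NP2025} refers to the literature. No result of \cite{NP2025} is used. Since nothing is transferred between structures, the extraction also works for axioms and conclusions with quantifiers of arbitrary type.

\medskip

The individual tools are classical. The one-step interpretation of classical logic is Shoenfield's \cite{Sho1967}. The bar-recursive solution of choice is Spector's, extended to dependent choice in \cite{How1968,Luc1973}, and we write it in the manner of Escard\'o and Oliva \cite{EO2015}. Majorizability is due to Howard \cite{How1973}, and the termination argument and the majorant for bar recursion are Bezem's \cite{Bez1985}. The closest earlier work on the structure we use is \cite{Bez1989}, where Bezem studies the majorizable part of the full type structure over $\NN$ and shows that $\cM$ is its extensional collapse. That true universal lemmas may be treated as axioms is an observation of Kreisel, and the use of majorized Skolem functions for axioms of type $\Delta$ is Kohlenbach's \cite{Koh1996}. The majorizability relation at the two abstract types and the majorants of the probabilistic constants come from \cite{NP2025}. Our contribution is to arrange these tools so that the whole argument takes place in $\cS$, which we have not seen done in the presence of dependent choice.

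The recent papers \cite{NOP2026,KNW2026} have a different aim: they extend the established framework by uniform boundedness and saturation principles. The bounded functional interpretation \cite{FO2005,EF2010} is another route to uniform bounds, through theories with an intensional majorizability relation and principles that are false in $\cS$.

\section{Preliminaries}

We use the notation of \cite{Koh2008,NP2025} and reason in ordinary set theory with choice. The types $T^{\Omega,S}$ are generated from $0,\Omega,S$ by forming $\tau(\xi)$, the type of maps from $\xi$ to $\tau$. We call a type \emph{pure} if it mentions neither $\Omega$ nor $S$, and write $\widehat{\tau}$ for the result of replacing both by $0$ in $\tau$. The types $\xi_0(0)\dots(0)$ with $\xi_0\in\{0,\Omega,S\}$ are \emph{small}, and the pure ones among them, such as $1:=0(0)$, are \emph{of degree $1$}. A type is \emph{admissible} if all its argument types are small.

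A single letter may denote a tuple. A map into tuples is a tuple of maps, and relations and operations on tuples are taken componentwise. In particular, all recursors are simultaneous ones.

\medskip

The system $\mathcal{A}^\omega$ is classical arithmetic in all these types. Its prime formulas are equations of type $0$. Its terms are built by application from variables, zero, successor, the combinators (which provide $\lambda$-abstraction) and G\"odel's recursors $R_\rho$. Besides universal axioms for these constants, it has full induction and the schemas
\begin{gather*}
\forall x\exists y\,A_0(x,y)\to\exists Y\forall x\,A_0(x,Yx),\tag{$\QFAC$}\\
\forall n^0,y\,\exists z\,A(n,y,z)\to\exists f\forall n^0\,A(n,fn,f(n+1)),\tag{$\DC$}
\end{gather*}
where $A$ is arbitrary and $A_0$, here and below, is quantifier-free. Equality at function types is defined pointwise. The extensionality rule leads from $A_0\to s=_\rho t$ to $A_0\to r[s]=_\tau r[t]$. A formula is \emph{universal} or \emph{existential} if it has a prenex form $\forall c\,A_0$ or $\exists c\,A_0$, respectively, with $c$ of any types.

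\medskip

Rationals are coded by the increasing pairing function $j$, with $j(2k,m)$ standing for $k/(m+1)$ and $j(2k-1,m)$ for $-k/(m+1)$. Every $\alpha$ of type $1$ represents a real, which lies within $1$ of the rational coded by $\alpha0$ and so has absolute value at most $\alpha0+1$. The relations $\le_\RR$ and $=_\RR$ are universal, and $<_\RR$ is existential. The canonical representative of $r\in\RR$ is
\[
(r)_\circ(n):=\begin{cases}j(2k,2^{n+1}-1)&\text{if }r\geq0,\\ j(\max(2k-1,0),2^{n+1}-1)&\text{if }r<0,\end{cases}\qquad k:=\lfloor 2^{n+1}|r|\rfloor.
\]
The term $\kappa Kn:=j(2^{n+2}K,2^{n+1}-1)$ is nondecreasing in $K$ and $n$, and
\begin{equation}\label{eq:kappa}
(r)_\circ(n)\le\kappa Kn\quad\text{whenever }|r|\le K\in\NN.
\end{equation}

\section{Systems for probability contents}\label{sec:systems}

Throughout, $\cC$ is the system $\mathcal{F}^\omega[\PP]$ of \cite{NP2025} or one of its extensions by countable unions, intervals, inverse maps and integrals. We introduce the constants of these systems together with their meaning.

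\begin{definition}[Intended models, after \cite{NP2025}]
Let $S$ be an algebra of subsets of a non-empty set $\Omega$, and a $\sigma$-algebra if the constant $\bigcup$ is present. Let $\PP$ be a probability content on $S$, that is, a finitely additive probability. The structure $\cS=\cS^{\omega,\Omega,S}$ is given by $\cS_0:=\NN$, $\cS_\Omega:=\Omega$, $\cS_S:=S$ and $\cS_{\tau(\xi)}:=\cS_\tau^{\cS_\xi}$. It is an \emph{intended model} if the constants of $\mathcal{A}^\omega$ have their usual meaning and the others, where present, are interpreted as follows.
\begin{enumerate}[(a)]
\item $c_\Omega$ is a point of $\Omega$, and $\emptyset$, $(\cdot)^c$, $\cup$, $\bigcup$ are the set operations, the last of type $S(S(0))$.
\item $\mathrm{eq}$, $\in$ and $[\cdot,\cdot]$ are the characteristic functions, with $0$ for ``true'', of equality on $\Omega$, of membership in an event, and of membership in a closed real interval. The inverse map is $f^{-1}Ax:=\min(1,A(fx))$. The constant $I$ is the characteristic function of a class of bounded real functions on $\Omega$ under which closed intervals have preimages in $S$. This class contains the indicators of events and is closed under linear combinations, absolute values and multiplication by indicators.
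\item $\PP$, of type $1(S)$, is $A\mapsto(\PP(A))_\circ$.
\item $\lVert\cdot\rVert_\infty$ and $\int\cdot\,\mathrm{d}\PP$, of type $1(1(\Omega))$, send $f$ to $(\sup|f|)_\circ$ and $(\int f\,\mathrm{d}\PP)_\circ$. The value is $0$ if $f$ is unbounded or, for the integral, if some closed interval has a preimage outside $S$.
\end{enumerate}
\end{definition}

Equality at $\Omega$ is expressed by $\mathrm{eq}$, and equality and inclusion at $S$ by quantifying over elements. The order $x\le_\rho y$ is the usual one at type $0$, is always true at $\Omega$, means $\PP(x)\le_\RR\PP(y)$ at $S$, and is pointwise at function types. All of these are universal formulas. A sentence is \emph{of type $\Delta$} if it has the form
\begin{equation}\label{eq:delta}
\forall a\,\exists b\le ra\,\forall c\,A_0(a,b,c)
\end{equation}
with closed terms $r$. We put no condition on the types of $a,b,c$.

\medskip

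The axioms of $\cC$ record elementary properties of the objects in (a)--(d). Their precise list plays no role, as we only need the following two features.
\begin{enumerate}[(S1)]
\item Each axiom other than induction, $\QFAC$ and $\DC$ is true in all intended models, and is universal or of type $\Delta$.\footnote{The arXiv version of \cite{NP2025} asserts $a,b\in[a,b]$ for all $a,b$. For $a>b$, this contradicts its axiom $r\in[a,b]\to a\le_\RR r\le_\RR b$. We read it as the true universal statements $a\in[a,a]$ and $a<_\RR b\to a,b\in[a,b]$. The axiom $\PP(\Omega)=_\RR1$, whose omission is pointed out in \cite{NOP2026}, may be added as well.}
\item Each rule beyond those of logic has a universal conclusion and preserves truth in all intended models.
\end{enumerate}
There are five non-universal axioms in (S1): the monotonicity of $\PP$, the measurability of members of $I$, the leastness of $\lVert f\rVert_\infty$, the approximation of $f$ by dyadic step functions, and the positivity of the integral. Each has the form $\forall a\exists b\forall c\,A_0$ with $b$ of type $\Omega$, $S$ or $S(0)$, and we write it in the form \eqref{eq:delta} by inserting the automatic bound $c_\Omega$, $\emptyset^c$ or $\lambda n.\emptyset^c$. There are two rules in (S2): the extensionality rule, and the rule leading from $A_0\to\forall n(A(n)\subseteq B)$ to $A_0\to\bigcup A\subseteq B$.

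\medskip

We now fix a set $\beth$ of sentences of type $\Delta$. For each sentence \eqref{eq:delta} among the axioms of $\cC+\beth$, we add \emph{Skolem constants} $F$ to the language. In an intended model of $\beth$, the axiom of choice provides values for them such that
\begin{equation}\label{eq:skolem}
\forall a,c\,(Fa\le ra\land A_0(a,Fa,c)).
\end{equation}
From now on, a \emph{model} is an intended model of $\beth$ with such a choice of values.

\begin{lemma}\label{lem:reduction}
A derivation in $\cC+\beth$ can be effectively turned into a derivation of the same formula, by classical logic alone, from induction, $\QFAC$, $\DC$ and quantifier-free formulas that are true in all models. It uses $\DC$ only if the original derivation does.
\end{lemma}
\begin{proof}
Induction, $\QFAC$ and $\DC$ hold in $\cS$, so every line of the derivation is true in every model. By (S2), we may therefore declare the conclusions of the non-logical rules to be universal axioms. Each axiom \eqref{eq:delta} follows logically from the universal sentence \eqref{eq:skolem}. Finally, a universal axiom follows from its quantifier-free matrix.
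\end{proof}

\section{Treating bar recursion set-theoretically}

\subsection{Majorizability}

We use the clauses for strong majorizability, but read them in $\cS$.

\begin{definition}[essentially \cite{How1973,Bez1985,NP2025}]\label{def:maj}
For $a\in\cS_{\widehat{\rho}}$ and $x\in\cS_\rho$, define $a\gtrsim_\rho x$ by
\begin{gather*}
a\gtrsim_0x:\Leftrightarrow a\geq x,\qquad a\gtrsim_\Omega x:\Leftrightarrow a\geq1,\qquad a\gtrsim_Sx:\Leftrightarrow a\geq\PP(x),\\
a\gtrsim_{\tau(\xi)}x:\Leftrightarrow\forall b,y\,(b\gtrsim_\xi y\Rightarrow ab\gtrsim_\tau xy)\text{ and }\forall b,c\,(b\gtrsim_{\widehat{\xi}}c\Rightarrow ab\gtrsim_{\widehat{\tau}}ac).
\end{gather*}
We call $x$ \emph{majorizable} if $a\gtrsim x$ for some $a$, and we call $a$ \emph{monotone} if $a\gtrsim a$.
\end{definition}

By the last clause, every majorant is monotone. Let $o_\rho$ be the constant functional with value $0$, $c_\Omega$ or $\emptyset$, and let $\one$ be the one with value $1$. At pure types, $\max$ is taken pointwise, and $a^Mn:=\max(\one,a0,\dots,an)$. All of these are given by terms.

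\begin{lemma}[folklore]\label{lem:basic}\leavevmode
\begin{enumerate}
\item Let $\underline{b},\underline{y},\underline{c}$ range over complete lists of arguments. Then $a\gtrsim x$ if and only if $a\underline{b}\gtrsim x\underline{y}$ for all $\underline{b}\gtrsim\underline{y}$ and $a\underline{b}\geq a\underline{c}$ for all $\underline{b}\gtrsim\underline{c}$.
\item If $a\gtrsim x$, $y\le x$, $a\le a'$ and $a'$ is monotone, then $a'\gtrsim y$. At pure types, $a\gtrsim x$ and $a'\gtrsim x'$ imply $\max(a,a')\gtrsim\max(x,x')$.
\item Let every $an$ be monotone. If for each $n$ we have $an\gtrsim xn$ or $xn=o$, then $a^M\gtrsim x$. At pure types, if $an\gtrsim xn$ for all $n$, then $a^M\gtrsim x^M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows by induction on the number of arguments, using that majorants are monotone. It reduces (2) to inequalities between numbers. For (3), let $n\geq m$. By (2), $a^Mn$ is monotone and majorizes $a^Mm$ as well as everything majorized by $am$ or by $\one$, and we have $\one\gtrsim o$. In the pure case, (2) also gives $a^Mn\gtrsim x^Mn\geq x^Mm$.
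\end{proof}

By (3), every object of small type is majorizable. If $x$ is of degree $1$, a majorant $x^\uparrow$ is given by a term: put $x^\uparrow:=x$ at type $0$, and $x^\uparrow:=(\lambda n.(xn)^\uparrow)^M$ otherwise.

\subsection{The bar recursor}

For a finite sequence $\pi$ of objects of type $\rho$, we write $|\pi|$ for its length, $\pi*x$ for its extension by $x$, and $\overline{\pi}\in\cS_{\rho(0)}$ for its continuation by $o_\rho$. We call $\pi$ majorizable if its entries are. We put $f|n:=\langle f0,\dots,f(n-1)\rangle$. For $Y\in\cS_{0(\rho(0))}$, let
\[
\pi*x\prec_Y\pi\;:\Leftrightarrow\;\pi*x\text{ is majorizable and }Y\overline{\pi}\geq|\pi|.
\]

\begin{lemma}[essentially \cite{Bez1985}]\label{lem:wf}
If $Y$ is majorizable, then $\prec_Y$ is well-founded.
\end{lemma}
\begin{proof}
An infinite descending chain yields a sequence $f$ of majorizable objects with $Y(\overline{f|n})\geq n$ for all large $n$. Choose $Y^*\gtrsim Y$, and $an\gtrsim fn$ for each $n$. By Lemma \ref{lem:basic}(3), $a^M$ majorizes every $\overline{f|n}$. So $n\le Y^*a^M$ for all large $n$, which is absurd.
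\end{proof}

\begin{definition}
Given $Y,G,H\in\cS$ of suitable types, put $\cB_{YGH}(\pi):=o$ if $Y$ or $\pi$ is not majorizable, and otherwise
\[
\cB_{YGH}(\pi):=\begin{cases}G\,|\pi|\,\overline{\pi}&\text{if }Y\overline{\pi}<|\pi|,\\ H\,|\pi|\,\overline{\pi}\,(\lambda x.\cB_{YGH}(\pi*x))&\text{if }Y\overline{\pi}\geq|\pi|.\end{cases}\tag{BR}
\]
We add constants $\BR$ to the language and interpret them by $\BR nfYGH:=\cB_{YGH}(f|n)$.
\end{definition}

This is a legitimate recursion along $\prec_Y$, since each $\pi*x$ on the right either precedes $\pi$ or has the value $o$. The equation (BR) is Spector's. A term is \emph{pure} if it is built from variables, constants of $\mathcal{A}^\omega$ and $\BR$, all at pure types. The value of a closed pure term does not depend on the model.

\begin{lemma}\label{lem:terms}
For every closed term $t$, one can construct a closed pure term $t^*$ such that $t^*\gtrsim t$ in all models. It contains $\BR$ only if $t$ does. In particular, all terms take majorizable values when their variables do.
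\end{lemma}
\begin{proof}
Application preserves $\gtrsim$, so it suffices to treat the constants. We use Lemma \ref{lem:basic} throughout.

\emph{Arithmetic.} Zero, successor and the combinators are majorized by their copies at the pure types. Induction on $n$ gives $R_{\widehat{\rho}}\,n\gtrsim R_\rho n$, so $(R_{\widehat{\rho}})^M\gtrsim R_\rho$.

\emph{Probability.} The constants in (a) and (b) take their values in $\Omega$, $S$ or $\{0,1\}$, so $\one$ majorizes them. By \eqref{eq:kappa}, $\lambda n.\kappa1\gtrsim\PP$. If $f^*\gtrsim_{1(\Omega)}f$, then $fx0\le f^*10$ for all $x\in\Omega$, so $f^*10+1$ bounds $|f|$ and hence the absolute value of its integral. Thus $\lambda f^*.\kappa(f^*10+1)$ majorizes both constants in (d).

\emph{Skolem constants.} Here $F\le r$ for a closed term $r$ of $\cC$, so $r^*\gtrsim F$.

\emph{Bar recursion.} At pure types, put
\[
Y^\dagger f:=Yf^M,\qquad G^\dagger nf:=Gnf^M,\qquad H^\dagger nfg:=\max(Gnf^M,Hnf^Mg),
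\]
and $\cB^\dagger_{YGH}:=\cB_{Y^\dagger G^\dagger H^\dagger}$. If $Y$ is majorizable, then so is $Y^\dagger$. Fix monotone $Y^*,G^*,H^*$ and write $\cB^*:=\cB^\dagger_{Y^*G^*H^*}$. We claim that whenever $(Y^*,G^*,H^*)\gtrsim(Y,G,H)$ and $\mu$ majorizes a sequence $\pi$ of the same length entry by entry, then
\[
\cB^*(\mu)\gtrsim\cB_{YGH}(\pi)\quad\text{and, if the types are pure,}\quad\cB^*(\mu)\gtrsim\cB^\dagger_{YGH}(\pi).
\]
We use induction on $\mu$ along $\prec_{Y^{*\dagger}}$, for all $Y,G,H,\pi$ at once. Let $n:=|\mu|$ and $a:=\overline{\mu}^M$, and let $(\cB',f)$ be $(\cB_{YGH},\overline{\pi})$ or $(\cB^\dagger_{YGH},\overline{\pi}^M)$. In both cases $a\gtrsim f$. If $Y^*a<n$, then $Yf<n$, and so $\cB^*(\mu)=G^*na\gtrsim Gnf=\cB'(\pi)$. Otherwise, the induction hypothesis gives
\[
g^*:=\lambda b.\cB^*(\mu*b)\;\gtrsim\;\lambda x.\cB'(\pi*x)=:g,
\]
where the monotonicity of $g^*$ is the hypothesis for $\cB^\dagger_{Y^*G^*H^*}$ itself. Hence $\cB^*(\mu)=\max(G^*na,H^*nag^*)$ majorizes $Gnf$, $Hnfg$ and, in the pure case, their maximum. As $\cB'(\pi)$ is one of these three, the claim follows.

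Now let $\BR^\dagger nfYGH:=\BR nfY^\dagger G^\dagger H^\dagger$, a pure term. The two halves of the claim give the two conditions of Lemma \ref{lem:basic}(1) for $\BR^\dagger n\gtrsim\BR n$. Therefore $(\BR^\dagger)^M\gtrsim\BR$.
\end{proof}

\section{A bound extraction theorem}

We take $\neg,\lor,\forall$ as primitive, and let $\exists x$ abbreviate $\neg\forall x\neg$, also for tuples $x$.

\begin{definition}[\cite{Sho1967}]
To each formula $A$ we assign a quantifier-free formula $|A|(u;v)$ with two tuples of new variables, to be read as $\forall u\exists v\,|A|(u;v)$. For prime $A$, it is $A$ with empty tuples. Further,
\begin{align*}
|A\lor B|(u,u';v,v')&:\equiv|A|(u;v)\lor|B|(u';v'),\\
|\forall xA|(x,u;v)&:\equiv|A|(u;v),\\
|\neg A|(V;u)&:\equiv\neg|A|(u;Vu).
\end{align*}
\end{definition}

Call a quantifier-free formula \emph{valid} if it holds in every model under every assignment of \emph{majorizable} values to its variables. By Lemma \ref{lem:terms}, substituting terms for variables preserves validity. Say that $A$ is \emph{realized} if $|A|(u;t)$ is valid for some terms $t$, which may contain $u$ and other variables.

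\begin{proposition}\label{pro:sound}
From a derivation of $A$ in $\cC+\beth$, one can extract terms realizing $A$. They contain $\BR$ only if the derivation uses $\DC$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:reduction} and write the resulting derivation in Shoenfield's complete calculus for classical logic \cite[Section 8.3]{Sho1967}, whose two axioms and five rules are treated below. Induction is used in its equivalent form as a rule. We proceed by induction on the derivation, omitting double negations in quantifier-free formulas.

\emph{Logic.} For the axiom $\neg A\lor A$, we need terms $p,q$ making $\neg|A|(p;Vp)\lor|A|(u;q)$ valid, and we take $p:=u$ and $q:=Vu$. For the axiom $\neg\forall xA\lor A[t/x]$, we take $x:=t$, $p:=u$ and $q:=Vtu$. The rule from $A\lor(B\lor C)$ to $(A\lor B)\lor C$ leaves the terms unchanged, as does the rule from $A\lor B$ to $\forall xA\lor B$ ($x$ not free in $B$). For the rule from $A$ to $B\lor A$, we add terms $o$. For the rule from $A\lor A$ to $A$, identifying the two universal tuples gives a valid formula $|A|(u;t)\lor|A|(u;t')$. We take $t$ if $|A|(u;t)$ holds and $t'$ otherwise, which is a definition by quantifier-free cases. For the cut from $A\lor B$ and $\neg A\lor C$ to $B\lor C$, we have valid formulas
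\[
|A|(u;t)\lor|B|(u';r)\qquad\text{and}\qquad\neg|A|(p;Vp)\lor|C|(u'';q).
\]
Substitute $\lambda u.t$ for $V$ in the second, turning $p,q$ into $p',q'$, and then $p'$ for $u$ in the first. The two left disjuncts now contradict each other, so $r[p'/u]$ and $q'$ realize $B\lor C$.

\emph{Quantifier-free axioms.} These are their own interpretations, and they are true.

\emph{Induction.} Let $|A(0)|(u;t)$ and $\neg|A(n)|(p;Vp)\lor|A(n+1)|(u;q)$ be valid, where we may assume that $n$ does not occur in $t$. With the recursor, define $V_0:=\lambda u.t$ and $V_{n+1}:=\lambda u.q[V_n/V]$. As $p[V_n/V]$ takes majorizable values, induction on $n$ shows that $|A(n)|(u;V_nu)$ is valid.

\emph{Quantifier-free choice.} This axiom is $D\lor\neg D'$ with $D:\equiv\neg\forall x\exists yA_0(x,y)$ and $D':\equiv\forall Y\neg\forall xA_0(x,Yx)$. Both $|D|(Y;x)$ and $|D'|(Y;x)$ are $\neg A_0(x,Yx)$, so it is realized like an instance of excluded middle.

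\emph{Dependent choice.} Write $w=(z,V)$ and $P(n,y,w,u):\equiv|A(n,y,z)|(u;Vu)$. Then $|\exists zA|(K;w)$ is $P(n,y,w,Kw)$, and the two disjuncts of $\DC$ have the interpretations
\begin{align*}
|\neg\forall n,y\,\exists zA|(E;n,y,K)&\equiv\neg P(n,y,EnyK,K(EnyK)),\\
|\exists f\forall nA(n,fn,f(n+1))|(N,U;f,W)&\equiv P(k,fk,(f(k+1),Wk),UfW),
\end{align*}
where $k=NfW$. Let $E,N,U$ be majorizable. For a sequence $\alpha$ of objects $w$, define $f_\alpha,W_\alpha$ by $f_\alpha0:=o$ and $(f_\alpha(i+1),W_\alpha i):=\alpha i$, and put $Y\alpha:=Nf_\alpha W_\alpha$ and $Z\alpha:=Uf_\alpha W_\alpha$. It suffices to find terms $\alpha,K$ such that, with $n:=Y\alpha$ and $y:=f_\alpha n$,
\begin{equation}\label{eq:spector}
\alpha n=EnyK\qquad\text{and}\qquad K(\alpha n)=Z\alpha.
\end{equation}
Indeed, for $f:=f_\alpha$ and $W:=W_\alpha$ the second disjunct is then $P(n,y,\alpha n,Z\alpha)$, and the first is its negation.

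Let $\cB:=\cB_{YGH}$ with $Gi\beta:=\beta$ and $Hi\beta g:=g(Ei(f_\beta i)(\lambda w.Z(gw)))$. Put
\[
K_\pi:=\lambda w.Z(\cB(\pi*w)),\qquad e_\pi:=E\,|\pi|\,(f_{\overline{\pi}}|\pi|)\,K_\pi.
\]
By Lemma \ref{lem:terms}, $Y$ is majorizable, and so is $e_\pi$ whenever $\pi$ is. For such $\pi$, (BR) says that $\cB(\pi)=\overline{\pi}$ if $Y\overline{\pi}<|\pi|$, and $\cB(\pi)=\cB(\pi*e_\pi)$ otherwise. Start from the empty sequence $\pi_0$ and put $\pi_{i+1}:=\pi_i*e_{\pi_i}$ as long as $Y\overline{\pi_i}\geq i$. By Lemma \ref{lem:wf}, this stops at some $\pi_m$. Then
\[
\alpha:=\cB(\pi_0)=\dots=\cB(\pi_m)=\overline{\pi_m}\qquad\text{and}\qquad n=Y\alpha<m.
\]
Hence $\pi_n=\alpha|n$ and $f_{\overline{\pi_n}}\,n=f_\alpha n=y$. The term $K:=K_{\alpha|n}$ thus satisfies $\alpha n=e_{\pi_n}=EnyK$ and $K(\alpha n)=Z(\cB(\pi_{n+1}))=Z\alpha$, which is \eqref{eq:spector}.
\end{proof}

The bound will be a closed pure term. The next lemma serves only to match its value in $\cS$ with the usual notions of computation. In particular, it shows that the default value in the definition of $\BR$ has no effect on the numbers we compute.

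\begin{lemma}\label{lem:eval}
Let $\mathcal{D}$ be a structure for the pure types with $\NN\subseteq\mathcal{D}_0$. Suppose that it interprets the constants of pure terms so that their defining equations, including \textup{(BR)}, hold whenever the numerical arguments and tests have values in $\NN$. For majorizable $x\in\cS_\rho$ and $d\in\mathcal{D}_\rho$, let $x\sim d$ mean $x=d$ at type $0$, and $xy\sim de$ for all $y\sim e$ at function types. Then $t^{\cS}\sim t^{\mathcal{D}}$ for all closed pure terms $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:terms}, all values that occur on the side of $\cS$ are majorizable. Application preserves $\sim$, and zero, successor and the combinators are clear. For $Rn$, use induction on $n$. For $\BR nfYGH$, use induction on $f|n$ along $\prec_Y$: on related arguments, the test in (BR) has the same outcome in both structures, and the recursive calls are related by the induction hypothesis.
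\end{proof}

The statement in \cite{NP2025} is phrased in terms of the structure $\cM$, in which the clauses of Definition \ref{def:maj} are read with each function space cut down to its majorizable maps. At small types, nothing is cut. So for admissible $\tau$, the set $\cM_\tau$ consists of the majorizable elements of $\cS_\tau$, and the two relations $\gtrsim_\tau$ agree. The pure part of $\cM$ satisfies (BR) by \cite{Bez1985}, which is what gives the phrase ``bar-recursive on $\cM$'' its meaning. With all types admissible, the following is therefore exactly the metatheorem of Neri and Pischke.

\begin{theorem}[{cf.\ \cite[Theorem 8.9]{NP2025}}]\label{thm:main}
Let $\cC$ be one of the systems of Section \ref{sec:systems} and let $\beth$ be a set of sentences of type $\Delta$. Let $\delta$ be of degree $1$, let $\sigma,\tau$ be any types, and let $s$ be a closed term of $\cC$ of type $\sigma(\delta)$. Let $B_\forall(x,y,z,u)$ be a universal and $C_\exists(x,y,z,v)$ an existential formula of $\cC$, with only the displayed variables free. From a derivation
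\[
\cC+\beth\vdash\forall x^\delta\,\forall y\le_\sigma sx\,\forall z^\tau\left(\forall u^0B_\forall(x,y,z,u)\to\exists v^0C_\exists(x,y,z,v)\right),
\]
one can extract a closed pure term $\Phi$ with the following property. For every intended model $\cS$ of $\beth$ and all $x\in\cS_\delta$, $z\in\cS_\tau$ and $z^*\in\cS_{\widehat{\tau}}$ with $z^*\gtrsim z$,
\[
\cS\models\forall y\le_\sigma sx\left(\forall u\le\Phi xz^*\,B_\forall(x,y,z,u)\to\exists v\le\Phi xz^*\,C_\exists(x,y,z,v)\right).
\]
Moreover:
\begin{enumerate}
\item If $\tau$ is admissible, then on $\cM_\delta\times\cM_{\widehat{\tau}}$ the bound is the total bar-recursive functional that $\Phi$ denotes in $\cM$. If $\widehat{\tau}$ is of degree $1$, the bound is total and computable.
\item The variables may be tuples, and the premise may be a finite conjunction of formulas $\forall uB_\forall$.
\item If the derivation does not use $\DC$, then $\Phi$ is primitive recursive in G\"odel's sense and total on $\cS_\delta\times\cS_{\widehat{\tau}}$. In this case $\gtrsim$ may also be read as Howard's plain majorizability, which omits the last clause of Definition \ref{def:maj}.
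\end{enumerate}
\end{theorem}
\begin{proof}
With $x,y,z$ free, the formula $y\le sx\land\forall uB_\forall\to\exists vC_\exists$ has a prenex form $\exists u,v,w\,D_0$, where $w$ collects the variables quantified in $y\le sx$, $B_\forall$ and $C_\exists$. Its interpretation is $D_0$, with no universal variables. Apply Proposition \ref{pro:sound}, replace all variables other than $x,y,z$ in the realizing terms by $o$, and discard the terms for $w$. We obtain closed terms $t_1,t_2$ such that
\[
\cS\models y\le sx\land B_\forall(x,y,z,t_1xyz)\to C_\exists(x,y,z,t_2xyz)
\]
for every model and all majorizable $x,y,z$. Using Lemma \ref{lem:terms}, put
\[
\Phi xz^*:=\max(t_1^*,t_2^*)\,x^\uparrow\,(s^*x^\uparrow)\,z^*.
\]
Let $z^*\gtrsim z$ and $y\le sx$. Then $x^\uparrow\gtrsim x$, and $s^*x^\uparrow\gtrsim y$ by Lemma \ref{lem:basic}(2). So $x,y,z$ are majorizable, and $\Phi xz^*$ bounds both $t_1xyz$ and $t_2xyz$. This proves the main assertion, since every intended model of $\beth$ expands to a model.

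For (1), first apply Lemma \ref{lem:eval} with $\mathcal{D}=\cM$. At types of degree $1$, the relation $\sim$ is the identity. Hence $x\sim x$ and $z^*\sim z^*$ for all $x\in\cM_\delta$ and $z^*\in\cM_{\widehat{\tau}}$, and the two values of $\Phi xz^*$ agree. Next, let $\mathcal{D}$ be Scott's partial continuous functionals over $\NN\cup\{\bot\}$, with $R$ and $\BR$ given by least fixed points. There, $\Phi$ is a program of the language PCF and so denotes a computable functional \cite{Plo1977}. Each object of degree $1$ is related to its strict extension. So if $\widehat{\tau}$ is of degree $1$, this program returns our bound on all inputs.

For (2), prenex in the same way and take the maximum over all the terms obtained. For (3), the constant $\BR$ does not occur in $t_1,t_2$, and hence not in $\Phi$. Monotonicity was needed only to treat $\BR$. If all conditions of monotonicity are deleted, then Lemma \ref{lem:basic}, the other cases of Lemma \ref{lem:terms} and Proposition \ref{pro:sound}, and the argument above hold unchanged for plain majorizability.
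\end{proof}

\begin{remark}
The probabilistic setting entered the proof only through (S1), (S2) and the paragraph of Lemma \ref{lem:terms} on the constants (a)--(d). So one may add further constants that have a closed pure term as a majorant, further true axioms that are universal or of type $\Delta$, and further sound rules with universal conclusions. On the other hand, Lemma \ref{lem:reduction} relies on every line of the derivation being true in $\cS$. The argument as given thus does not cover the set-theoretically false uniform boundedness principles used in \cite{NOP2026}, which are not part of the theorem of \cite{NP2025}.
\end{remark}

\end{document}
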